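\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\AC}{\mathbf{AC}_n}
\newcommand{\rhon}{\rho^{\otimes n}}
\newcommand{\hf}{\hat f}
\newcommand{\f}{f_\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\osc}{\operatorname{osc}}

\title{Exact exponential rates for thresholding in learning theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability that an estimate of a bounded regression function misses its target by more than $\eta$ in $L_2(\rho_X)$. For wavelet thresholding, Kerkyacharian and Picard bounded this probability for regularities $s>1/2$, with a logarithmic loss in the critical value and a loss of about $\sqrt n$ in the exponent. We remove these three limitations and find the constant in the exponent.

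For responses in $[0,1]$, a thresholding estimate computed in $O(n\log n)$ operations satisfies, for every $s>0$,
$\rhon\{\|\hf-\f\|>\eta\}\le\exp(Cn^{1/(2s+1)})(1-\eta^2)^n$.
No consistent estimate improves the base $1-\eta^2$. For polynomially small $\eta$ beyond the critical value, the same estimate attains the exact minimax rate $e^{-(2+o(1))n\eta^2}$. We also obtain the base $1-\eta^2$ in any dimension with no assumption on the marginal, and for aggregation in an arbitrary dictionary.
\end{abstract}

\maketitle

\section{Introduction}

We observe a sample $(X_1,Y_1),\dots,(X_n,Y_n)$ from an unknown distribution $\rho$ on $\mathbb X\times[0,1]$, and we wish to learn $\f(x)=\E[Y|X=x]$. The error is measured in the norm $\|\cdot\|$ of $L_2(\rho_X)$, where $\rho_X$ is the law of $X$. For responses in an interval of length $M$, replace $\eta$ by $\eta/M$ below. Given a class $\M$ of distributions, the \emph{accuracy confidence functions} of \cite{DKPT} are
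$$\AC(\M,\hf,\eta)=\sup_{\rho\in\M}\rhon\{\|\hf-\f\|>\eta\},\qquad
\AC(\M,\eta)=\inf_{\hf}\AC(\M,\hf,\eta).$$
For regularity $s$ in dimension $d$, it is shown in \cite{DKPT} that $\AC(\M,\eta)$ stays away from zero up to a critical value of order $\eta_n=n^{-s/(2s+d)}$, and is at least of the form $e^{-cn\eta^2}$ beyond it.

Kerkyacharian and Picard \cite{KP} looked for estimates which approach these bounds while being simple to compute and \emph{universal}, that is, built without knowledge of $s$. In dimension one, with $G$ the distribution function of $X$, they assume that $\f\circ G^{-1}$ lies in a ball of $B^s_\infty(L_\infty)$ with $s>1/2$. Their wavelet thresholding estimate satisfies
\begin{equation}\label{KP}
\AC(\M,\hf,\eta)\le C\exp\big(-c\,[\,n2^{-J}J^{-1}\eta^2\vee\log n\,]\big)
\quad\text{for }\eta\ge D\Big(\frac{\log n}{n}\Big)^{\frac s{2s+1}},
\end{equation}
where $2^J\approx(n/\log n)^{1/2}$ in the universal version. They prove a similar bound for kernel expansions, in the empirical norm.

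Several of these losses have been addressed separately. Bounds $e^{-cn\eta^2}$ for fixed families of models follow from least squares or model selection \cite{DKPT,Te,Bi,Ko}. Fast universal algorithms for arbitrary marginals are given in \cite{B1} for piecewise constants, whereas \cite{B2} shows that plain least squares with higher degrees fails in probability. Warped bases are studied in \cite{Ch} in expectation, and in \cite{Br} for known $G$. Recently, \cite{LGW} obtained adaptive high probability bounds on Besov balls by an online wavelet method, which also handles unbounded noise. For finite dictionaries, deviation bounds of the optimal order are proved in \cite{Au,LR,Wi,HZC}. As far as we know, none of these works determines the constant in the exponent. Exact Bahadur asymptotics are known in other regression models \cite{KS}.

Our aim is to find this constant and to reach it by thresholding. On the classes of \cite{KP}, now for all $s>0$, we construct one estimate such that
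\begin{equation}\label{main}
\E\,(1-\|\hf-\f\|^2)^{-n}\le e^{Cn\eta_n^2},\qquad\text{hence}\qquad
\AC(\M,\hf,\eta)\le e^{Cn\eta_n^2}(1-\eta^2)^n .
\end{equation}
In particular $\|\hf-\f\|^2\le C\eta_n^2+x/n$ with probability at least $1-e^{-x}$, for every $x>0$. Together with our lower bounds, we obtain the following picture on these classes.
\begin{itemize}
\item If $\eta/\eta_n\to\infty$ and $\eta\le n^{-c}$, then $\log\AC(\M,\eta)\sim-2n\eta^2$, and our estimate attains this rate.
\item For fixed $\eta$, the best rate of a consistent estimate is $(1-\eta^2)^{n+o(n)}$. Note that $(1-\eta^2)^n$ is the probability that the sample misses a given set of mass $\eta^2$.
\item If the estimate may depend on $\eta<1/2$, the optimal base tends to $(1+\sqrt{1-4\eta^2})/2$ as the radius of the ball grows. It is reached by shrinking our estimate towards $1/2$.
\end{itemize}
A gap between estimates which know the confidence level and those which do not was found in \cite{Mo} for the estimation of discrete distributions.

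We consider three situations. Section \ref{s:dict} treats an arbitrary dictionary, including the kernel expansions of \cite{KP}, by a rule which is general but costly. Section \ref{s:wav} contains the wavelet result just described. Section \ref{s:multi} proves \eqref{main} on Besov balls in dimension $d$, for arbitrary marginals and in almost linear time. The lower bounds are in Section \ref{s:low}.

\section{Local means and thresholding procedures}

Both thresholding estimates follow one plan. We cut the domain into $n^{o(1)}$ cells. In each cell we threshold, and we confine the result to a band around the mean of the responses, with width of order
$$\delta=(\log n)^{-2}.$$
If this mean is accurate, all errors in the cell are small and the noise can be treated as Gaussian. If it is not, the error is essentially that of a single mean. The next two lemmas deal with these two cases.

For $y\in\R^k$, $|y|$ is the Euclidean norm and $\bar y$ is the average of the coordinates. We put $\kl(a,b)=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}$. The constants $C$ may change from line to line and depend on the class considered. All $o(1)$ terms are uniform over the class.

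\begin{lemma}\label{gauss}
Let $\eps\in\R^k$ have independent centered coordinates, each ranging in an interval of length $1$. Let $P_j$ be mutually orthogonal projections of ranks $d_j$, and let $0\le b_j<1$. Then
$$\E\exp\Big(2\sum_jb_j|P_j\eps|^2\Big)\le\prod_j(1-b_j)^{-d_j/2}.$$
\end{lemma}

\begin{proof}
Let $A=\sum\sqrt{2b_j}P_j$ and let $g$ be an independent standard Gaussian vector. By Hoeffding's lemma, $\E e^{|A\eps|^2}=\E e^{\sqrt2\langle Ag,\eps\rangle}\le\E e^{|Ag|^2/4}$, which is the stated product.
\end{proof}

\begin{lemma}\label{mean}
(i) Let $\mu$ be a probability measure. Let $H$ take values in $[0,1]$, with $\osc H\le\delta$, and put $b=\int Hd\mu$. Let $a\in[0,1]$ and let $g$ satisfy $|g-a|\le2\delta$ and $1/n\le g\le1-1/n$. If $|a-b|\ge\nu_0>0$ and $n\ge n_0(\nu_0)$, then
$$1-\int(g-H)^2d\mu\ge e^{-\kl(a,b)}.$$
(ii) If $\bar y$ is the average of $k$ i.i.d.\ variables in $[0,1]$ with mean $b$, then $\E e^{k\kl(\bar y,b)}\le k+1$.
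\end{lemma}

\begin{proof}
(i) By symmetry assume $V=a-b>0$, and put $\alpha=1-a$. The left side equals
\begin{equation}\label{fact}
\int(1+g-H)(1-g+H)d\mu\ge(1+V-3\delta)\big(b+\max(1/n,\alpha-2\delta)\big).
\end{equation}
Suppose first that $1-V=\alpha+b\ge\delta^{3/4}$. Then \eqref{fact} is at least $(1-o(1))(1-V^2)$. Vajda's inequality \cite{Va} states that $\kl(a,b)\ge\log\frac{1+V}{1-V}-\frac{2V}{1+V}$. Hence
$$\kl(a,b)+\log(1-V^2)\ge2\int_0^V\frac{x\,dx}{(1+x)^2}\ge\frac{\nu_0^2}4,$$
which gives the claim. Suppose now that $\alpha+b<\delta^{3/4}$. Then \eqref{fact} is at least $(2-o(1))(b+1/n)$. Since $\alpha\log n\to0$,
$$e^{-\kl(a,b)}\le a^{-a}\alpha^{-\alpha}b^{1-\alpha}\le a^{-a}\alpha^{-\alpha}n^{\alpha}(b+1/n)=(1+o(1))(b+1/n).$$

(ii) This is standard \cite{Mau}. By convexity it suffices to treat Bernoulli variables, for which the expectation is at most $\sum_{i=0}^k\binom ki(i/k)^i(1-i/k)^{k-i}\le k+1$.
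\end{proof}

\section{Dictionary situation}\label{s:dict}

\subsection{Assumptions and estimation rule}

Here $\mathbb X$ is any measurable space and $\rho$ is arbitrary. We are given countably many measurable functions $f_j:\mathbb X\to[0,1]$, with weights $\pi_j>0$ such that $\sum\pi_j\le1$. Fix $\gamma\in[0,1/2)$ and put $\theta=1-2\gamma$. The universal choice is $\gamma=0$. For $a,u,y\in[0,1]$ let
$$w_y(a,u)=\theta^{-1}\big[(1-\gamma)^2+(y-u)^2-(y-\gamma-\theta a)^2\big].$$
Start from $\pi_{1,j}=\pi_j$. For $i=1,\dots,n$, let $a_i(x)$ be the largest $a\in[0,1]$ such that
$$\sum_j\frac{\pi_{i,j}}{w_0(a,f_j(x))}\le\sum_j\pi_{i,j},\qquad\text{and put}\qquad
\pi_{i+1,j}=\frac{\pi_{i,j}}{w_{Y_i}(a_i(X_i),f_j(X_i))}.$$
The estimate is $\hf_\gamma=\gamma+\frac\theta n\sum_{i=1}^na_i$. Averaging sequential predictions is classical \cite{YB}. Choosing the prediction so that the total weight cannot grow is the defensive forecasting of \cite{VTS}. The sharp constants come from the factor $w$.

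\begin{theorem}\label{dict}
Let $\mathcal E_j=\|\hf_\gamma-\f\|^2-\|f_j-\f\|^2$. For every $\rho$, $n$ and $j$,
$$\E\Big(\frac{1-2\gamma}{(1-\gamma)^2-\mathcal E_j}\Big)^n\le\frac1{\pi_j}.$$
In particular, if $\gamma=0$, then $\rhon\{\mathcal E_j>t\}\le(1-t)^n/\pi_j$ for all $t\in[0,1]$. If $t=\gamma(1-\gamma)$, then
$$\rhon\{\mathcal E_j>t\}\le\frac1{\pi_j}\Big(\frac{1+\sqrt{1-4t}}2\Big)^n.$$
\end{theorem}

\begin{rem}
For $\gamma=0$ we get $\mathcal E_j\le(\log(1/\pi_j)+x)/n$ with probability at least $1-e^{-x}$. The general theorem of \cite{HZC} gives $(4\log(1/\pi_j)+16x)/n$ for this loss. Taking for dictionary a net of a class which is compact in the uniform norm, we obtain the upper bounds of \cite{DKPT} with explicit bases. By Theorem \ref{low}, neither base can be improved in general.
\end{rem}

The theorem also applies to the RKHS situation of \cite{KP}. It gives the loss in $L_2(\rho_X)$ and needs no assumption on the Gram matrix, but the rule is no longer fast.

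\begin{corollary}
Let $\mathcal K$ be a bounded kernel, $p=\lfloor(n/\log n)^{1/2}\rfloor$, and let $x_1,\dots,x_p$ be given points. There is an estimate with the following property. Suppose that, for some $s>1/2$, some $c$ and some coefficients $\alpha_l$,
$$\Big\|\f-\sum_l\alpha_l\mathcal K(x_l,\cdot)\Big\|_\infty\le cp^{-3/2},\qquad
\operatorname{card}\{l:|\alpha_l|\ge\lambda\}\le c\lambda^{-\frac2{1+2s}}\quad(\lambda>0).$$
Then $\rhon\{\|\hf-\f\|^2>C(\log n/n)^{2s/(1+2s)}+t\}\le(1-t)^n$ for all $t\in[0,1]$.
\end{corollary}

\subsection{Proof of the theorem}

The function $w_y$ is affine in $y$, and
$$w_0=1-a+\theta a(1-a)+u^2/\theta,\qquad w_1=a+\theta a(1-a)+(1-u)^2/\theta.$$
By the Cauchy--Schwarz inequality, $(w_0-1+a)(w_1-a)\ge a(1-a)$. After expansion this reads
\begin{equation}\label{key}
\frac a{w_1(a,u)}+\frac{1-a}{w_0(a,u)}\le1\qquad(0<a<1).
\end{equation}

Fix $i$ and $x$. Put $S=\sum_j\pi_{i,j}$ and $F_y(a)=\sum_j\pi_{i,j}/w_y(a,f_j(x))$, with $1/0=\infty$. The function $F_0$ is nondecreasing and left continuous, and $F_0(0)\le S$. So $a_i(x)$ is well defined and measurable.

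We claim that $F_1(a_i(x))\le S$. If $a_i(x)=1$, this follows from $w_1(1,u)\ge1$. Otherwise $F_0(a)>S$ for $a_i(x)<a<1$, so \eqref{key} gives $F_1(a)\le S$, and the claim follows by Fatou's lemma. By convexity in $y$, $F_y(a_i(x))\le S$ for all $y\in[0,1]$.

Thus the factors $W_i=w_{Y_i}(a_i(X_i),f_j(X_i))$ are positive and the total weight never increases. In particular $\pi_{n+1,j}\le1$, that is, $\prod_iW_i\ge\pi_j$. Given the first $i-1$ observations, $W_i$ has mean
$$\mu_i=\theta^{-1}\big[(1-\gamma)^2+\|f_j-\f\|^2-\|\gamma+\theta a_i-\f\|^2\big].$$
Hence $\E\prod(W_i/\mu_i)=1$, and so $\E\prod\mu_i^{-1}\le1/\pi_j$. Finally, by convexity of the squared norm,
$$\Big(\prod_i\mu_i\Big)^{1/n}\le\frac1n\sum_i\mu_i\le\theta^{-1}\big[(1-\gamma)^2-\mathcal E_j\big].$$
The tail bounds follow by Markov's inequality. \qed

\begin{proof}[Proof of the corollary]
Take $\gamma=0$. The dictionary consists of the combinations of the $\mathcal K(x_l,\cdot)$ with coefficients in $n^{-2}\mathbb Z\cap[-n,n]$, truncated to $[0,1]$. A combination of $m$ terms has weight $2^{-m-1}(p(2n^3+1))^{-m}$.

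Let $a=2/(1+2s)<1$, $\lambda=(\log n/n)^{1/2}$ and $m=\lceil\lambda^{-a}\rceil$. The $\alpha_l$ are bounded, at most $cm$ of them exceed $\lambda$ in modulus, and the others have $\ell_1$ norm at most $C\lambda^{1-a}$. Replace the contribution of the latter by an average of $m$ terms drawn with probabilities proportional to $|\alpha_l|$ (Maurey's argument). The expected squared error is at most $C\lambda^{2-2a}/m\le C\lambda^{2-a}$. After rounding we get, for large $n$, an $f_j$ with $\|f_j-\f\|^2+n^{-1}\log(1/\pi_j)\le C\lambda^{2-a}$. Now apply the theorem and the inequality $1-t-x\le(1-t)e^{-x}$.
\end{proof}

\section{Wavelet results}\label{s:wav}

\subsection{Assumptions and estimation rules}

\subsubsection{Assumptions on the model}

Here $X$ is real, with a continuous distribution function $G$. For $s,L>0$, let $\M(s,L)$ be the set of $\rho$ such that $\f=h\circ G$, where $h:[0,1]\to[0,1]$ is continuous and its modulus of smoothness satisfies
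$$\omega_{\lfloor s\rfloor+1}(h,t)_\infty\le Lt^s\qquad(t>0).$$
For a suitable $L$ this contains the class of \cite{KP}. We use the inequalities of Marchaud and Jackson \cite[Chapters 2 and 7]{DL}. On any interval of length $t$,
\begin{gather}
\osc h\le Ct^s\ \text{ if }s<1,\qquad\osc h\le Ct\log(e/t)\ \text{ if }s\ge1,\label{march}\\
\inf_{\deg P<r}\sup|h-P|\le C(t/r)^s\quad\text{for all }r>s+1,\label{jack}
\end{gather}
where $C$ depends only on $s$ and $L$.

\subsubsection{Estimation algorithm}

Let $K=\lceil\exp\sqrt{\log n}\,\rceil$ and let $r$ be the power of two in $[\log n,2\log n)$. Discard fewer than $K^2$ observations, so that the number $n'$ of the remaining ones satisfies $n'+1=NK^2$ for an integer $N$. Put $k=NK-1$. (For the finitely many $n$ for which this makes no sense, take $\hf=1/2$.)

The order statistics whose ranks are multiples of $k+1$ cut the line into $K$ \emph{cells}, each with $k$ sample points in its interior. We work in each cell separately. Let $y\in\R^k$ be the responses, ordered according to the $X_i$. If exactly $i$ of the $k$ points are at most $x$, put $\tau(x)=\lfloor i/K\rfloor/N$. The $N$ level sets of $\tau$ are called \emph{bins}. A function $v$ on the grid $\{0,1/N,\dots,1-1/N\}$ is identified with the vector of the values of $v\circ\tau$ at the $k$ points. Each value appears $K$ or $K-1$ times.

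Let $V_{-1}$ be the constants. For $0\le j\le J=\lceil\log_2N\rceil$, let $V_j$ be spanned by the piecewise polynomials of degree $<r$ on the dyadic intervals of length $2^{-j}$, together with the piecewise constants on those of length $2^{-j}/r$. These spaces are nested and $\dim V_j\le2r2^j$. Let $P_{-1}$ and $P_j$ be the orthogonal projections of $\R^k$ on $V_{-1}$ and on the wavelet space $V_j\ominus V_{j-1}$. Let $d_j$ be their ranks and $\lambda_j=\sqrt{d_j}/2$.

\begin{itemize}
\item Step 1: Compute $\bar y$ and the blocks $P_jy$.
\item Step 2: Threshold: $\tilde u=\sum_{j=0}^J(1-\lambda_j/|P_jy|)_+P_jy$.
\item Step 3: Truncate the values of $\tilde u$ to $[-\delta/2,\delta/2]$, call the result $u$, and put $g=\bar y+u-\bar u$. On the cell, $\hf$ is $g\circ\tau$ truncated to $[1/n,1-1/n]$.
\end{itemize}

The use of ranks is that of \cite{KP}, the spaces are a variant of those of \cite{Al}, and Step 2 is a soft block thresholding in the spirit of \cite{Cai}. Each $V_j$ splits over the dyadic intervals into spaces of dimension at most $2r$. Once the sums over bins are known, all projections therefore cost $O(KNJr^3)=o(n)$ operations. The total cost is that of sorting.

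\begin{theorem}\label{wav}
Let $s,L>0$, $\M=\M(s,L)$ and $\eta_n=n^{-s/(2s+1)}$.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that \eqref{main} holds for all $n$, all $\rho\in\M$ and all $\eta\in[0,1]$.
\item[(ii)] If $\eta/\eta_n\to\infty$ and $K\eta^2\to0$, then $\AC(\M,\hf,\eta)\le e^{-(2-o(1))n\eta^2}$.
\item[(iii)] For fixed $\gamma\in(0,1/2)$ and $\eta^2=\gamma(1-\gamma)$,
$$\AC(\M,\gamma+(1-2\gamma)\hf,\eta)\le(1-\gamma)^{n-o(n)}.$$
\end{enumerate}
\end{theorem}

\begin{rem}
For $\eta\ge D\eta_n$, part (i) gives the bound $\exp(-(1-C/D^2)n\eta^2)$. Compared with \eqref{KP}, the factor $2^{-J}J^{-1}$ and the logarithm have disappeared. The same estimate serves for all $s>0$, with no upper limit due to vanishing moments.
\end{rem}

\subsection{Proof of the theorem}

Since $1-\|\hf-\f\|^2\ge1/n$ for $n\ge2$, we may assume that $n$ is large. The estimate depends on the design only through ranks, so we may replace $X$ by the uniform variable $G(X)$. The lengths $p_I$ of the cells $I$ then have the Dirichlet law with all parameters $k+1$. Given the $p_I$, the cells are independent, and each contains $k$ independent uniform points.

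Rescale a cell to $[0,1]$ and let $H$ be the rescaled $h$. Put $b=\int_0^1H$ and $\ell=\int_0^1(\hf-H)^2$. Then $\|\hf-\f\|^2=\sum_Ip_I\ell_I$, and $|\hf-\bar y|\le2\delta$ on each cell. We write $\E'$ for expectation given the $p_I$.

\subsubsection{Study of one cell}

\begin{lemma}\label{cell}
For every $a<2$ there are $\nu_0\in(0,1/4]$ and $C$ such that, for large $n$ and any cell of length $p\le2/K$,
$$\E'\big[e^{ak\ell}\,\mathbb I\{|\bar y-b|\le\nu_0\}\big]\le e^{Ck\eta_n^2}.$$
\end{lemma}

\begin{proof}
Fix $\nu\in(0,1]$ with $a(1+\nu)^4\le2$. By \eqref{march}, $\omega:=\osc H=o(\delta)$. Let $U_1<\dots<U_k$ be the rescaled points and $\eps_i=y_i-H(U_i)$. Given the $U_i$, Lemma \ref{gauss} applies to $\eps$.

\emph{The design.} Let $S_1,\dots,S_N$ be the lengths of the bins and $Z=\sum_i(S_i-(1+\nu)/N)_+$. Let $\Delta$ be the uniform distance between the empirical distribution function of the $U_i$ and the identity. Choose $c\in(0,1)$ with $e^{-c(1+\nu)}<1-c$.

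If $\Gamma$ is an independent Gamma$(k+1)$ variable, the $\Gamma S_i$ are independent Gamma$(K)$ variables. Jensen's inequality in $\Gamma$ gives the first bound below, since $K/\log n\to\infty$. The second follows from the inequality $\mathbb P(\Delta>x)\le2e^{-2kx^2}$ of \cite{Mas}:
\begin{equation}\label{design}
\E'e^{ckZ}\le\Big(1+\Big[\frac{e^{-c(1+\nu)}}{1-c}\Big]^K\Big)^N\le2,\qquad\E'e^{k\Delta^2}\le3.
\end{equation}

\emph{The approximation.} Choose $j^*$ so that $R=r2^{j^*}\in[k\eta_n^2,2k\eta_n^2)$. For large $n$ we have $0\le j^*\le J$ and $R\le N$. Moreover $(p/R)^s\le C(n\eta_n^2)^{-s}=C\eta_n$. We construct $g^*\in V_{j^*}$, depending only on the $U_i$, with $|g^*-b|=o(\delta)$ on the grid, such that the integral and the empirical mean of $(H-g^*\circ\tau)^2$ are both at most
$$B=C\eta_n^2+o(1)(Z+\Delta^2).$$

For $s\ge1$, take the piecewise polynomial given by \eqref{jack}, so that $|g^*-H|\le C\eta_n$. We have $|\tau(x)-x|\le\Delta+1/N$. By \eqref{march},
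$$|H(\tau(x))-H(x)|\le Cp\log(eN/p)\,(\Delta+1/N)=o(1)(\Delta+1/N),$$
and $1/N\le\eta_n$.

For $s<1$, consider a dyadic interval of length $1/R$. Its inverse image under $\tau$ is an interval $A$ made of $N_A\le2N/R$ bins. On this dyadic interval, let $g^*$ be the value of $H$ at the left end of $A$. Let $Z_A$ be the contribution of the bins of $A$ to $Z$. The length of $A$ is at most $2N_A/N+Z_A$, and its empirical measure is at most $2N_A/N$.

If $Z_A\le N_A/N$, the length of $A$ is at most $6/R$, and $|H-g^*\circ\tau|\le C\eta_n$ on $A$. Otherwise both measures of $A$ are at most $3Z_A$, and $|H-g^*\circ\tau|\le\omega$ on $A$. Summing over $A$ gives the bound $C\eta_n^2+3\omega^2Z$.

\emph{The noise.} Put $\Xi^2=\sum_{j=-1}^J(|P_j\eps|-\lambda_j)_+^2$. For $x\ge0$,
$$(x-\lambda)_+^2=\sup_{0\le\beta<1}\Big(\beta x^2-\frac\beta{1-\beta}\lambda^2\Big).$$
If $x^2\le k$, restricting $\beta$ to the multiples of $1/k$ lowers this supremum by at most $1$. Also $(1-\beta)^{-d_j/2}\le\exp(2\lambda_j^2\beta/(1-\beta))$. We bound the maximum over the $k^{J+2}$ choices of $(\beta_j)$ by the sum and apply Lemma \ref{gauss}. This gives
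\begin{equation}\label{noise}
\E'[e^{2\Xi^2}\mid U_1,\dots,U_k]\le(e^2k)^{J+2}\le e^{k\eta_n^2}.
\end{equation}

\emph{The error at the sample points.} The map $y\mapsto\tilde g(y)=\bar y+\tilde u$ is $1$-Lipschitz, since soft thresholding is. Consider the blocks of $\tilde g(g^*+\eps)-g^*$. For $j\le j^*$ the norm of block $j$ is at most $|P_j\eps|+\lambda_j\le(|P_j\eps|-\lambda_j)_++2\lambda_j$. For $j>j^*$ it equals $(|P_j\eps|-\lambda_j)_+$. Since $\sum_{j\le j^*}4\lambda_j^2\le2R$,
$$|\tilde g(y)-g^*|\le\Xi+\sqrt{2R}+\sqrt{kB}.$$
The centered vector $u^*=g^*-\overline{g^*}$ has entries in $[-\delta/2,\delta/2]$. Hence $|u-\bar u-u^*|\le|u-u^*|\le|\tilde u-u^*|$. As $g$ and $\tilde g(y)$ have the same average, $v=g-g^*$ satisfies the same bound
$$|v|\le\Xi+\sqrt{2R}+\sqrt{kB}.$$

\emph{The integrated error.} If $|\bar y-b|\le\nu_0$, all entries of $v$ are at most $2\nu_0$ in modulus. Writing $S_i\le(1+\nu)/N+(S_i-(1+\nu)/N)_+$ and using $K/(K-1)\le1+\nu$, we get
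$$k\int_0^1(v\circ\tau)^2\le(1+\nu)^2|v|^2+4\nu_0^2kZ.$$
The last truncation increases the pointwise error by at most $1/n$. Thus $\ell\le(1+\nu)\int(v\circ\tau)^2+CB$, and altogether
$$k\ell\le(1+\nu)^4\Xi^2+Ck\eta_n^2+(8\nu_0^2+o(1))kZ+o(1)k\Delta^2.$$
Choose $\nu_0$ with $40\nu_0^2\le c$. Then
$$ak\ell\le2\Xi^2+Ck\eta_n^2+\tfrac12(ckZ+k\Delta^2).$$
We conclude by \eqref{noise}, \eqref{design} and the Cauchy--Schwarz inequality.
\end{proof}

\subsubsection{Putting the cells together}

Let $m=Kk$, so that $n-m\le K^2+K$. Define $\varphi(x)=1/x$ on $(0,1]$ and $\varphi(x)=e^{1-x}$ on $[1,\infty)$. This function is decreasing and log-convex, and $\varphi(x)\le1/x$.

Let $\xi_I$ be positive variables, independent given the $p_I$, and put $\Psi_I=Kp_I\,\varphi(Kp_I\xi_I)$. By Jensen's inequality, $\varphi(\sum p_I\xi_I)^m\le\prod\varphi(Kp_I\xi_I)^k$. The density of $(p_I)$, on a simplex of volume at most $1$, is
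$$\frac{n'!}{(k!)^K}\prod_Ip_I^k\le n^K\prod_I(Kp_I)^k,$$
because $m!\le(k!)^KK^m$. Therefore
\begin{equation}\label{glue}
\E\,\varphi\Big(\sum_Ip_I\xi_I\Big)^m\le n^K\sup_{(p_I)}\prod_I\E'\Psi_I^k.
\end{equation}
We always have $\Psi_I\le1/\xi_I$. Moreover, if $p_I\xi_I\ge(\log n)^{-C}$, then for large $n$
\begin{equation}\label{rough}
\Psi_I\le K\exp\big(1-K(\log n)^{-C}\big)\le1.
\end{equation}

Call a cell \emph{rough} if $\osc H>\delta$. Such a cell contains a point where $h\in[\delta/2,1-\delta/2]$. By \eqref{march}, it then contains an interval of length at least $(\log n)^{-C}$ on which $h\in[\delta/4,1-\delta/4]$.

\emph{Proof of (i).} Take $\xi=1-\ell$, and $\nu_0$ from Lemma \ref{cell} with $a=3/2$. On a rough cell, $1-(\hf-h)^2\ge\delta/4$ on the interval just found, so \eqref{rough} applies. On any other cell there are three cases.
\begin{itemize}
\item If $|\bar y-b|>\nu_0$, Lemma \ref{mean}(i) gives $\Psi^k\le e^{k\kl(\bar y,b)}$.
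\item If $|\bar y-b|\le\nu_0$ and $Kp>2$, then $\ell\le1/10$ and $\Psi\le Kp\,e^{1-0.9Kp}\le2e^{-0.8}<1$.
\item If $|\bar y-b|\le\nu_0$ and $Kp\le2$, then $\ell\le1/10$ and $\Psi^k\le e^{3k\ell/2}$.
\end{itemize}
By Lemmas \ref{mean}(ii) and \ref{cell}, $\E'\Psi^k\le k+2+e^{Ck\eta_n^2}$ for every cell. Now \eqref{glue} gives
$$\E(1-\|\hf-\f\|^2)^{-n}\le n^{K^2+2K}\big(k+2+e^{Ck\eta_n^2}\big)^K\le e^{Cn\eta_n^2},$$
since $K=n^{o(1)}$ and $n\eta_n^2=n^{1/(2s+1)}$.

\emph{Proof of (ii).} Fix $a<2$ and $\nu\in(0,1)$, and take $\nu_0$ from Lemma \ref{cell}. Let $\Omega$ be the event that $Kp_I\le1+\nu$ and $|\bar y_I-b_I|\le\nu_0$ for all $I$. By the inequalities of Chernoff and Hoeffding, its complement has probability at most $3Ke^{-c'k}$ for some $c'>0$. On $\Omega$ we have $m\|\hf-\f\|^2\le(1+\nu)\sum k\ell_I$. Lemma \ref{cell} and Markov's inequality give
$$\AC(\M,\hf,\eta)\le\exp\Big(Cn\eta_n^2-\frac a{1+\nu}\,m\eta^2\Big)+3Ke^{-c'k}.$$
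The last term is negligible because $n\eta^2=o(k)$. Let $a\to2$ and $\nu\to0$.

\emph{Proof of (iii).} We use $\theta$ and $w$ from Section \ref{s:dict}. Put
$$\xi=\theta^{-1}\Big[(1-\gamma)^2-\int_0^1(\gamma+\theta\hf-H)^2+6\delta\Big]\ge\delta.$$
On a rough cell, \eqref{rough} applies. On any other cell, $\gamma+\theta\hf-H$ is within $3\delta$ of $\gamma+\theta\bar y-b$, so $\xi\ge w_b(\bar y,b)$. Write $a=\bar y$ and $w_i=w_i(a,b)$. The inequalities between weighted means and \eqref{key} give
$$\xi\ge bw_1+(1-b)w_0\ge e^{-\kl(a,b)}w_1^aw_0^{1-a}\ge e^{-\kl(a,b)}.$$
(For $a\in\{0,1\}$ use $w_a\ge1$.) So $\E'\Psi^k\le k+1$, and the right side of \eqref{glue} is $e^{o(n)}$. If the squared error exceeds $\gamma(1-\gamma)$, then $\sum p_I\xi_I\le1-\gamma+6\delta/\theta$. Markov's inequality ends the proof. \qed

\section{Multivariate results}\label{s:multi}

\subsection{Assumptions and estimation rules}

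\subsubsection{Assumptions on the model}

Let $\mathbb X=[0,1]^d$, $1\le q\le\infty$ and $s>d/q$. Let $\M_d(s,q,L)$ be the set of $\rho$ for which $\f:\mathbb X\to[0,1]$ is continuous and $\omega_{\lfloor s\rfloor+1}(\f,t)_q\le Lt^s$. This is a ball of $B^s_\infty(L_q)$, and its elements are uniformly H\"older continuous for some positive exponent. Nothing is assumed about $\rho_X$.

\subsubsection{Estimation algorithm}

Fix an integer $r\ge1$. Polynomials will have total degree $<r$. For a dyadic cube $Q$, let $N_Q(P)$ be the sum of the moduli of the coefficients of $P$, in the coordinates which map $Q$ onto $[-1,1]^d$. Then
$$\sup_Q|P|\le N_Q(P)\le C\sup_Q|P|.$$
Since $N_Q$ is submultiplicative, $N_{Q'}\le N_Q$ for every dyadic $Q'\subset Q$.

The cells are now the $K=2^{dj_0}$ dyadic cubes of level $j_0=\lceil\sqrt{\log n}\,\rceil$. On an empty cell put $\hf=1/2$. Consider a cell with $k\ge1$ points and responses $y$. A \emph{tree} $T$ is a partition of the cell obtained by successive dyadic splits, of depth at most $\log^2n$. Let $D(T)=r^d\operatorname{card}T$. Let $V_T$ be the space of piecewise polynomials on $T$, and let $C_T$ be its convex subset defined by $N_Q\le\delta/2$ for all $Q\in T$. Functions are identified with their vectors of values when we write $|\cdot|$ or averages.

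\begin{itemize}
\item Step 1: Find $\hat T$ and $u\in C_{\hat T}$ minimizing $|y-\bar y-u|^2+40D(\hat T)$.
\item Step 2: Put $g=\bar y+u-\bar u$, and let $\hf$ be $g$ truncated to $[1/n,1-1/n]$.
\end{itemize}

Step 1 is a hard thresholding on a tree, solved by pruning from the leaves as in \cite{Do}. Only nonempty cubes are visited, and each requires a quadratic program of fixed size. The cost is $O(n\log^2n)$ arithmetic operations. For $n=1$ take $\hf=1/2$.

\begin{theorem}\label{multi}
Let $d/q<s<r$, $L>0$ and $\eta_n=n^{-s/(2s+d)}$. There is a constant $C$ such that \eqref{main} holds for all $n$, all $\rho\in\M=\M_d(s,q,L)$ and all $\eta\in[0,1]$.
\end{theorem}

\begin{rem}
Unlike the least squares fits of \cite{B2}, ours are constrained on each cube. This is what allows every marginal. By Theorem \ref{low}(iv), the constant $1$ in the exponent is here optimal whenever $\eta/\eta_n\to\infty$, so Theorem \ref{wav}(ii) has no analogue.
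\end{rem}

\subsection{Proof of the theorem}

Again $n$ is large. Put $\nu=1/25$ and $\nu_0=1/100$. The first lemma uses the offset symmetrization of \cite{LRS} and the contraction principle of \cite{LT}.

\begin{lemma}\label{norms}
Let $X_1,\dots,X_k$ be i.i.d.\ with law $\mu$, and let $V$ be a space of functions of dimension at most $D$. Put
$$Z=\sup\Big\{k\int z^2d\mu-(1+\nu)\sum_iz(X_i)^2:\ z\in V,\ \sup|z|\le2\nu_0\Big\}.$$
Then $\E e^{2Z}\le2^{D/2}$.
\end{lemma}

\begin{proof}
Introduce an independent copy of the sample, and write
$$z'^2-(1+\nu)z^2=(1+\nu/2)(z'^2-z^2)-(\nu/2)(z'^2+z^2).$$
Symmetrization with random signs $\sigma_i$ and the Cauchy--Schwarz inequality give, with $z_i=z(X_i)$,
$$\E e^{2Z}\le\E\exp\sup_z\sum_i\big[(4+2\nu)\sigma_iz_i^2-2\nu z_i^2\big].$$

Let $\psi$ be $1$-Lipschitz with $\psi(0)=0$. Over any bounded set of pairs $(A,t)$,
$$\sup e^{A+\psi(t)}+\sup e^{A-\psi(t)}\le S_++S_-,\qquad S_\pm=\sup e^{A\pm t}.$$
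Indeed, $x=e^{A+\psi(t)}$ and $x'=e^{A'-\psi(t')}$ satisfy $\max(x,x')\le\max(S_+,S_-)$ and $xx'\le S_+S_-$, which imply $x+x'\le S_++S_-$.

Applying this to each sign in turn, we may replace $(4+2\nu)\sigma_iz_i^2$ by $24\nu_0\sigma_iz_i$. The supremum is then at most $72\nu_0^2\nu^{-1}|\Pi\sigma|^2\le|\Pi\sigma|^2/4$, where $\Pi$ projects on the vectors of values of $V$. Apply Lemma \ref{gauss} to $\sigma/2$ with $b=1/2$.
\end{proof}

\subsubsection{The approximation}

We follow \cite{BS}. Let $e_q(Q)$ be the error of best polynomial approximation of $\f$ in $L_q(Q)$, and let $\mathcal D_j$ be the set of cubes of level $j$. Whitney's inequality gives $\|(e_q(Q))_{Q\in\mathcal D_j}\|_{\ell_q}\le C2^{-js}$ (see \cite{DP}). Telescoping best approximations along nested cubes, we get for $Q\in\mathcal D_j$
$$e_\infty(Q)\le C\sum_{i\ge j}2^{id/q}\max\{e_q(Q'):Q'\in\mathcal D_i,\ Q'\subset Q\}.$$
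Hence $\|(e_\infty(Q))_{Q\in\mathcal D_j}\|_{\ell_q}\le C2^{-j(s-d/q)}$.

Starting from the cells, split each cube as long as $e_\infty(Q)>\eta_n$. This stops at depth $O(\log n)$. For $q<\infty$ the number of splits is at most
$$\sum_j\min\big(2^{jd},C\eta_n^{-q}2^{-j(sq-d)}\big)\le C\eta_n^{-d/s}=Cn\eta_n^2,$$
and the same bound is immediate for $q=\infty$. So each cell $I$ has a tree $T^*$ and a function $g^*\in V_{T^*}$ with $\sup_I|g^*-\f|\le\eta_n$. The numbers $D^*=D(T^*)$ have sum at most $Cn\eta_n^2$.

\subsubsection{Study of one cell}

Condition on the number $k\ge1$ of points in the cell. Let $\mu$ be the conditional law of $X$ on the cell, $b=\int\f\,d\mu$ and $\ell=\int(\hf-\f)^2d\mu$. Let $\eps$ be the noise vector. On the cell $\osc\f=o(\delta)$, so $u^*=g^*-\overline{g^*}$ belongs to $C_{T^*}$.

Let $T'$ be the common refinement of $\hat T$ and $T^*$. Then $D(T')\le D(\hat T)+D^*$, and $C_{T'}$ contains both $u$ and $u^*$. Put $v=u-u^*$ and $\zeta=y-g^*$, so that $y-\bar y-u^*=\zeta-\bar\zeta$. Comparing the minimizer with $(T',u-v/10)$ and with $(T^*,u^*)$ gives
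$$1.9|v|^2\le2\langle\zeta-\bar\zeta,v\rangle+400D^*,\qquad
|v|^2+40D(\hat T)\le2\langle\zeta-\bar\zeta,v\rangle+40D^*.$$
Add these inequalities with weights $0.9$ and $0.1$. With $\Pi$ the projection on the vectors of values of $V_{T'}$, use $2\langle\zeta-\bar\zeta,v\rangle\le0.81|v|^2+\frac54|\Pi(\zeta-\bar\zeta)|^2$. We obtain
$$|v|^2\le\tfrac54|\Pi(\zeta-\bar\zeta)|^2-4D(\hat T)+400D^*.$$
The function $z=g-g^*=\bar\zeta+v-\bar v$ lies in $V_{T'}$, and $|z|^2\le k\bar\zeta^2+|v|^2$. Since $V_{T'}$ contains the constants,
$$|z|^2\le\tfrac54|\Pi\zeta|^2-4D(\hat T)+400D^*,\qquad|\Pi\zeta|\le|\Pi\eps|+\sqrt k\,\eta_n.$$

Suppose that $|\bar y-b|\le\nu_0$. Then $\sup|z|\le2\nu_0$ and $\ell\le4\nu_0^2$. Hence
$$-\log(1-\ell)\le(1+\nu)\ell\le(1+\nu)^2\int z^2d\mu+C\eta_n^2.$$
Let $Z_{T'}$ be the variable of Lemma \ref{norms} for $V_{T'}$. As $\frac54(1+\nu)^4\le\frac32$,
$$-k\log(1-\ell)\le\tfrac32|\Pi\eps|^2+2Z_{T'}-4D(\hat T)+C(D^*+k\eta_n^2).$$
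We exponentiate and sum over the possible values of $\hat T$. For a fixed tree, Lemma \ref{gauss} (given the design, with $b=3/4$) and Lemma \ref{norms} give
$$\E\exp\big(\tfrac32|\Pi\eps|^2+2Z_{T'}\big)\le2^{3D(T')/2}.$$
There are at most $4^i$ trees with $i$ leaves, so $\sum_T(2^{3/2}e^{-4})^{D(T)}\le1$. On the event $|\bar y-b|>\nu_0$ we use Lemma \ref{mean}. Altogether,
\begin{equation}\label{onecell}
\E[(1-\ell)^{-k}\mid k]\le k+1+\exp\big(C(D^*+k\eta_n^2)\big).
\end{equation}

\subsubsection{Putting the cells together}

Let $p_I=\rho_X(I)$ and let $k_I$ be the counts. By the inequality of arithmetic and geometric means,
$$(1-\|\hf-\f\|^2)^{-n}=\Big(\sum_Ip_I(1-\ell_I)\Big)^{-n}\le\prod_{k_I>0}\Big(\frac{k_I}{np_I}\Big)^{k_I}(1-\ell_I)^{-k_I}.$$
The probability of a vector of counts, multiplied by $\prod(k_I/np_I)^{k_I}$, is again a multinomial probability, so it is at most $1$. There are at most $(n+1)^K$ such vectors, and the cells are independent given the counts. By \eqref{onecell},
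$$\E(1-\|\hf-\f\|^2)^{-n}\le(n+2)^{2K}e^{Cn\eta_n^2}.$$
Since $K=n^{o(1)}$, the theorem follows. \qed

\section{Lower bounds}\label{s:low}

In this section $\M_L$ denotes either $\M(s,L)$ (and then $d=1$) or $\M_d(s,q,L)$, with $s$ and $q$ fixed. The order of the critical value is optimal by \cite{DKPT}, so we consider only the exponents.

\begin{theorem}\label{low}
\begin{enumerate}
\item[(i)] If $\eta\to0$ and $n\eta^2/\log n\to\infty$, then $\AC(\M_L,\eta)\ge e^{-(2+o(1))n\eta^2}$.
\item[(ii)] Suppose that $\|\hf-\f\|\to0$ in probability for each $\rho\in\bigcup_L\M_L$. Then, for all $L>0$ and $0<\eta<1$,
$$\liminf_n\tfrac1n\log\AC(\M_L,\hf,\eta)\ge\log(1-\eta^2).$$
\item[(iii)] If $0<\gamma<1/2$ and $\eta^2<\gamma(1-\gamma)$, there are $L_0$ and $c>0$ such that $\AC(\M_L,\eta)\ge c(1-\gamma)^n$ for all $n$ and all $L\ge L_0$.
\item[(iv)] Suppose that $\rhon\{\|\hf-\f\|\le\varrho\}\ge1/2$ for every $\rho$ on $[0,1]^d\times[0,1]$ with affine $\f$. Let $0<8\varrho^2<t<1$ and $\beta=(\varrho^2/t)^{1/3}$. Then some $\rho$ with constant $\f$ satisfies
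$$\rhon\{\|\hf-\f\|^2\ge(1-2\beta)^2t\}\ge\tfrac12(1-t)^n.$$
\end{enumerate}
\end{theorem}

\begin{rem}
Parts (i) and (ii) match parts (ii) and (i) of Theorem \ref{wav}. Part (iii) matches Theorem \ref{wav}(iii), and also Theorem \ref{dict} applied to finer and finer nets of $\M_d(s,q,L)$. For both families of classes and $0<\eta<1/2$, we therefore have
$$\lim_{L\to\infty}\ \limsup_{n\to\infty}\ \AC(\M_L,\eta)^{1/n}=\frac{1+\sqrt{1-4\eta^2}}2,$$
and the same with $\liminf$. We do not determine the limit in $n$ for a fixed radius when the estimate may depend on both $L$ and $\eta$.
\end{rem}

\begin{proof}
(i) Let $X$ be uniform and let $Y$ be an independent Bernoulli variable with mean $1/2\pm\eta'$, where $\eta'=(1+1/n)\eta$. No function is within $\eta$ of both regression functions. Keeping only the samples with $\lfloor n/2\rfloor$ ones, the two error probabilities have sum at least
$$\binom n{\lfloor n/2\rfloor}\Big(\frac14-\eta'^2\Big)^{\lceil n/2\rceil}\ge\frac{(1-4\eta'^2)^{\lceil n/2\rceil}}{2(n+1)}.$$

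The other parts use a change of measure in the manner of Bahadur \cite{Ba}: if $\rho\ge(1-t)Q$ as measures, then $\rhon\ge(1-t)^nQ^{\otimes n}$. Note that a distribution with a smooth positive density of $X$ on $[0,1]^d$ and a smooth regression function belongs to $\M_L$ for large $L$.

(ii) Let $\eta^2<t<1$. Choose $\beta\in(0,1)$ and a smooth $\chi:[0,1]^d\to[0,1]$ with $\int\chi\ge1-t$, which vanishes on a set $A$ of volume greater than $\eta^2/(1-\beta)^2$. Under $\rho$, let $X$ be uniform and let $Y$ be an independent Bernoulli variable with mean $\beta$. Then $\rho\in\M_L$ for every $L$.

Let $Q$ be proportional to $(y+(1-y)\chi(x))\rho(dx,dy)$. Then $\rho\ge(1-t)Q$. The marginal density of $Q$ is smooth and positive, and its regression function is smooth and equal to $1$ on $A$. Under $Q$, $\hf$ therefore tends to $1$ in $L_2(A,dx)$ in probability. For large $n$ it is at distance more than $\eta$ from $\beta$ in $L_2(dx)$ with probability at least $1/2$. Hence $\AC(\M_L,\hf,\eta)\ge\frac12(1-t)^n$. Let $t\downarrow\eta^2$.

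(iii) Choose $N$ with $\gamma(1-\gamma)-2/N>\eta^2$. A smooth periodic partition of unity in the first coordinate gives smooth probability densities $\phi_1,\dots,\phi_N$, with average $1$ and with supports of volume at most $2/N$. Under $Q$, let $X$ be uniform and $Y=1$. Put
$$\rho_i=(1-\gamma)Q+\gamma\,\phi_i(x)dx\otimes\delta_0 .$$
These distributions belong to $\M_L$ for large $L$. Under $\rho_i$, the squared error of a function $g$ is $R_i(g)-\inf R_i$, where
$$R_i(g)=(1-\gamma)\int(1-g)^2+\gamma\int g^2\phi_i.$$
The indicator of $\{\phi_i=0\}$ shows that $\inf R_i\le2/N$. On the other hand,
$$\frac1N\sum_iR_i(g)=\int\big[(1-\gamma)(1-g)^2+\gamma g^2\big]\ge\gamma(1-\gamma).$$
So, for every sample, the error of $\hf$ exceeds $\eta$ under some $\rho_i$. Since $\rho_i\ge(1-\gamma)Q$, the $N$ error probabilities have sum at least $(1-\gamma)^n$.

(iv) Let $x_0,x_1$ be opposite vertices of the cube. Let $\rho_X=(1-t)\delta_{x_0}+t\delta_{x_1}$, and let $Y$ be an independent Bernoulli variable with mean $\beta$. Let $Q$ be $\rho$ conditioned on $(X,Y)\ne(x_1,0)$. Then $\rho\ge(1-t)Q$ and $Q_X\{x_1\}\ge t\beta$. The regression function of $Q$ can be taken affine, and it equals $1$ at $x_1$. With $Q^{\otimes n}$-probability at least $1/2$ we thus have $|\hf(x_1)-1|\le\varrho/\sqrt{t\beta}=\beta$. On this event the squared error under $\rho$ is at least $(1-2\beta)^2t$.
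\end{proof}

\end{document}
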